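\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,hyperref}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\tr}{tr}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\nuN}{\nu_{\rm N}}
\newcommand{\one}{\mathbf{1}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A measure of non-orientability for Klein surfaces]{A measure of non-orientability for moduli spaces of bordered Klein surfaces}
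\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garcia-Failde, Gregori and Osuga used refined topological recursion to define a deformation, polynomial in a parameter $b$, of the regularised volumes of moduli spaces of bordered Klein surfaces. They identified it with a geometric volume at $b=1$ in Euler characteristic $-1$, and asked what it means for other values of $b$. We construct a measure of non-orientability for hyperbolic surfaces, a polynomial in $b$ with non-negative coefficients obtained from a random decomposition of the surface. We prove that its integral is the refined volume for every topology, every $b$, all boundary lengths, and every lower bound $\epsilon$ on the 1-sided systole with $\sinh\frac\epsilon2\leq1$. In particular, the refined volumes have non-negative coefficients. The range of $\epsilon$ is optimal.
\end{abstract}

\maketitle
\tableofcontents

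\section{Introduction}

This article has two purposes. The first is to give a meaning in hyperbolic geometry, for every topology, to the one-parameter family of refined volumes of moduli spaces of bordered Klein surfaces. The second is to determine for which values of the regularisation parameter such a meaning exists.

\subsection{Motivation and background}

Let $g\in\frac12\mathbb{Z}_{\geq0}$ and $n\geq1$ satisfy $2g-2+n>0$. We write $\M_{g,n}(L_{[n]})$ for the moduli space of hyperbolic surfaces, orientable or not, of Euler characteristic $2-2g-n$ and with geodesic boundaries of lengths $L_{[n]}=(L_1,\dots,L_n)\in\mathbb{R}_{>0}^n$. The Weil--Petersson volume $V^+_{g,n}$ of its orientable part obeys Mirzakhani's recursion \cite{Mir07}, whose Laplace transform is topological recursion \cite{EO07}. Norbury \cite{Nor08} extended the Weil--Petersson measure to a measure $\nuN$ on the non-orientable part, where it has infinite mass. Gendulphe \cite{Gen17} showed that the subset $\M^\epsilon_{g,n}(L_{[n]})$ on which all 1-sided geodesics have length at least $\epsilon$ has finite volume. We call this the \emph{total volume} $V^\epsilon_{g,n}(L_{[n]})$, and put
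\[
u=\sinh^2\tfrac\epsilon2,\qquad \epsilon_0=2\operatorname{arcsinh}1 .
\]

Garcia-Failde, Gregori and Osuga \cite{GGO25} found a spectral curve on which refined topological recursion \cite{CE06,KO23,Osu24} produces \emph{refined volumes} $V^{\epsilon,b}_{g,n}$, polynomial in a parameter $b$. In Euler characteristic $-1$ these are
\begin{equation}\label{eq:initial}
V^{\epsilon,b}_{0,3}=1,\qquad
V^{\epsilon,b}_{\frac12,2}=b\log\frac{\cosh\frac{L_1+L_2}4\cosh\frac{L_1-L_2}4}{u},\qquad
V^{\epsilon,b}_{1,1}=(1+b)V^+_{1,1}+b^2W,
\end{equation}
where
\[
V^+_{1,1}(L)=\frac{L^2}{48}+\frac{\pi^2}{12},\qquad W(L)=-\Li_2\Big(-\frac{\cosh^2\frac L4}{u}\Big)-V^+_{1,1}(L).
\]
Their main theorems say that at $b=1$ these three functions are the total volumes, for $\epsilon\leq\epsilon_0$. They leave two questions open:
\begin{itemize}
\item[\textbf{Q1:}] Does refined topological recursion compute volumes in every topology?
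\item[\textbf{Q2:}] For general $b$, is $V^{\epsilon,b}_{g,n}$ a volume weighted by a \emph{measure of non-orientability}?
\end{itemize}

Measures of non-orientability come from the enumeration of maps \cite{LaC09,DFS14,CD22}. Chidambaram, Garcia-Failde, Giacchetto and Osuga \cite{CGGO26} constructed one for metric M\"obius graphs and answered the analogues of both questions in that combinatorial model. On the hyperbolic side, Stanford \cite{Sta23} derived a recursion that gives the unweighted volumes up to an error vanishing with $\epsilon$, and Weber et al.\ \cite{Web25} extended his recursion to arbitrary Dyson index. The obstacle to an exact statement, explained in \cite[Section 4.1]{GGO25}, is that gluing can create new short 1-sided geodesics.

\subsection{Main results and future directions}

Our first result answers \textbf{Q2} in every topology, and contains \textbf{Q1} as the case $b=1$. The residue series defining the recursion in \cite{GGO25} can diverge, and we sum it by the corresponding contour integral (Definition~\ref{def:RTR}).

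\begin{theorem}\label{thm:main}
There is a measurable function $\rho_b$ on the spaces $\M_{g,n}(L_{[n]})$, independent of $\epsilon$ and given by Definition~\ref{def:rho}, with the following properties.
\begin{itemize}
\item[\rm(M1)] $\rho_b(X)$ is a polynomial in $b$ of degree at most $2g$ with non-negative coefficients, and $\rho_1(X)=1$.
\item[\rm(M2)] $\rho_0(X)=1$ if $X$ is orientable, and $\rho_0(X)=0$ otherwise.
\item[\rm(M3)] $\rho_b(X)=b\,\rho_b(X\setminus\alpha)$ for every 1-sided geodesic $\alpha\subset X$ shorter than $\epsilon_0$.
\end{itemize}
For all $(g,n)$ with $2g-2+n>0$, all $L_{[n]}\in\mathbb{R}^n_{>0}$ and all $0<\epsilon\leq\epsilon_0$,
\begin{equation}\label{eq:main}
V^{\epsilon,b}_{g,n}(L_{[n]})=\int_{\M^\epsilon_{g,n}(L_{[n]})}\rho_b\;\nuN .
\end{equation}
\end{theorem}

The second result strengthens the positivity implied by \eqref{eq:main}, using the basis that La Croix \cite{LaC09} found for maps. It also shows that the range of $\epsilon$ cannot be enlarged, whatever weight is used.

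\begin{theorem}\label{thm:sharp}
If $\epsilon\leq\epsilon_0$, then every $V^{\epsilon,b}_{g,n}(L_{[n]})$ is a linear combination with non-negative coefficients of the polynomials $b^{2g-2h}(1+b)^h$, $0\leq h\leq\lfloor g\rfloor$.

If $\epsilon>\epsilon_0$, then $V^{\epsilon,b}_{\frac12,2}$ has a negative coefficient for small $L_1,L_2$, and $V^{\epsilon,1}_{\frac12,n}(L_{[n]})<V^{\epsilon}_{\frac12,n}(L_{[n]})$ for every $n\geq4$ and every $L_{[n]}$.
\end{theorem}

The construction starts from a simple procedure. The orthogeodesic leaving a random point of the first boundary determines a subsurface of Euler characteristic $-1$. Remove it, record a factor $b$ for each crosscap or twisted handle, and continue on what remains. The expected product of the factors is a weight $\rho^\circ_b$ satisfying (M1) and (M2) (Definition~\ref{def:plain}). It does not satisfy \eqref{eq:main}, and no real-analytic weight with (M1) can (Remark~\ref{rem:KB}). We obtain $\rho_b$ by inserting random surgeries, which compensate exactly for the short geodesics created by gluing. The probabilities of these surgeries are ratios of certain integrals, and the analytic core of the paper is the proof that the ratios never exceed $1$.

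The uncorrected weight is nevertheless accurate for small $\epsilon$. Let $\|\cdot\|$ denote the sum of the absolute values of the coefficients of a polynomial in $b$.

\begin{theorem}\label{thm:plain}
For all $(g,n)$, all $L_{[n]}$ and $0<\epsilon<\epsilon_0$,
\[
\Big\|V^{\epsilon,b}_{g,n}(L_{[n]})-\int_{\M^\epsilon_{g,n}(L_{[n]})}\rho^\circ_b\;\nuN\Big\|\leq\frac{8gu}{\log(1/u)}\,V^\epsilon_{g,n}(L_{[n]}).
\]
For fixed $g,n,L_{[n]}$, the right-hand side is $O(\epsilon^2|\log\epsilon|^{2g-1})$ as $\epsilon\to0$.
\end{theorem}

We do not claim that $\rho_b$ is unique. We also neither use nor prove the conjecture of \cite[Section 4.2]{GGO25} on the symmetry and the poles of the correlators for general $b$: the first boundary plays a distinguished role on both sides of \eqref{eq:main}. It would be interesting to extend Theorem~\ref{thm:main} to closed surfaces.

\subsection*{Organisation}

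Section~\ref{sec:geometry} recalls the geometry and proves a McShane identity that takes the regularisation into account. Section~\ref{sec:RTR} rewrites refined topological recursion in terms of boundary lengths. Section~\ref{sec:positivity} proves the positivity statement on which the construction depends. Section~\ref{sec:MON} defines $\rho_b$ and proves the three theorems. Appendix~\ref{sec:appendix} contains an inequality in one variable.

\section{Non-orientable hyperbolic geometry}\label{sec:geometry}

\subsection{Volumes and cutting}

Our surfaces are compact, connected and hyperbolic, with labelled geodesic boundaries $\beta_1,\dots,\beta_n$. We call $\beta_1$ the \emph{root}. Closed geodesics are always simple, and $X\setminus\gamma$ denotes $X$ cut along $\gamma$. Cutting along a 1-sided geodesic of length $\ell$ leaves the surface connected, creates one boundary of length $2\ell$, and changes $(g,n)$ into $(g-\frac12,n+1)$.

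As in \cite{Nor08,GGO25}, moduli spaces are quotients of Teichm\"uller spaces by the mapping classes that preserve each boundary and the orientation of $\beta_1$. Integrals are taken in the orbifold sense. For a pants decomposition with 2-sided curves $\gamma_i$ and 1-sided curves $\alpha_j$, the Norbury measure is
\[
\nuN=\prod_i d\ell_{\gamma_i}\,d\theta_i\prod_j\coth\tfrac{\ell_{\alpha_j}}2\,d\ell_{\alpha_j}.
\]
It does not depend on the decomposition \cite{Nor08}.\footnote{We omit the factorial in the definition of the volumes in \cite{GGO25}. It equals $1$ in Euler characteristic $-1$, and without it the orientable part is the Weil--Petersson volume.} All functions below are invariant under isometries that preserve the labels. We use Mirzakhani's integration formula in the following form.

\begin{lemma}\label{lem:cut}
Consider labelled families of disjoint interior geodesics that cut a surface into $p$ components. Suppose that each family consists of $e$ two-sided geodesics with labelled sides, of lengths $x_i$, and $k$ one-sided geodesics, of lengths $\ell_j$. Let $F\geq0$ be a function of the surface and the family. The $\nuN$-integral of the sum of $F$ over all families equals the integral of $F$ against
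\[
2^{1+e-p}\prod_{i=1}^e x_i\,dx_i\prod_{j=1}^k\coth\tfrac{\ell_j}2\,d\ell_j\;\otimes\;\nuN^{\otimes p},
\]
averaged over uniformly distributed gluing isometries at the two-sided geodesics, and summed over the types of the components and the distributions of the boundaries among them.
\end{lemma}

\begin{proof}
The mapping classes preserving the orientation of $\beta_1$ form a subgroup of index two. Hence $\frac12\nuN$ is the orbifold measure on the quotient by the full mapping class group. For these quotients, cutting identifies a surface carrying a family with its components together with the gluing isometries, and it respects automorphisms. The Norbury measure is a product in a pants decomposition containing the family. The isometries between two circles of length $x$ form two circles, of total length $2x$. So the measure is $\prod 2x_i\,dx_i\prod\coth\frac{\ell_j}2\,d\ell_j\otimes(\frac12\nuN)^{\otimes p}$, which we multiply by $2$.
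\end{proof}

The next lemma is stated in \cite{GGO25}. We include a proof because the exact constant matters here.

\begin{lemma}\label{lem:collar}
Two distinct 1-sided geodesics shorter than $\epsilon_0$ are disjoint.
\end{lemma}

\begin{proof}
Suppose that they cross at an angle $\varphi\in(0,\frac\pi2]$. Let $s,s'<1$ be the hyperbolic sines of their half-lengths, and $c,c'$ the hyperbolic cosines. Their holonomies at the crossing are represented by matrices $A=s+cJ$ and $B=s'+c'J'$ of determinant $-1$, where $J,J'$ are traceless involutions with $\tr JJ'=2\cos\varphi$. Then
\[
\tr A^{-1}B=2(cc'\cos\varphi-ss'),\qquad \tr[A,B]=2-4(cc'\sin\varphi)^2 .
\]
The first trace exceeds $-2$ and the holonomy group has no elliptic element, so $cc'\cos\varphi\geq1+ss'$. Therefore $(cc'\sin\varphi)^2\leq c^2c'^2-(1+ss')^2=(s-s')^2<1$. This makes $[A,B]$ elliptic, a contradiction.
\end{proof}

\subsection{Pieces and the McShane--Norbury identity}

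From now on, for $s\in\mathbb{R}$, we put
\[
c(s)=\cosh^2\tfrac s4,\qquad t(s)=\tanh\tfrac s4,\qquad \lambda(s)=\log(1+e^{-s/2}),\qquad f=-2\lambda'=\tfrac12(1-t).
\]
Note that $\log c(s)=\frac s2-\log4+2\lambda(s)$ and $1/c=1-t^2\leq4f$. Mirzakhani's two functions are $D(L,x+y)$ and $R(L,a,x)$, where
\[
D(L,s)=\int_{s-L}^{s+L}f=2\lambda(s-L)-2\lambda(s+L),\qquad R(L,a,x)=\tfrac12\big(D(L,x+a)+D(L,x-a)\big).
\]
For $L,x,v>0$ we also set
\[
m(L,x)=\sqrt{c(x-L)c(x+L)},\qquad
T_v(L,x)=\log\frac{1+v/c(x-L)}{1+v/c(x+L)}=\frac12\int_{x-L}^{x+L}\frac{v\,t(s)}{v+c(s)}\,ds .
\]
Direct substitution gives $L-D(L,x)=\log\frac{c(x+L)}{c(x-L)}$ and
\begin{equation}\label{eq:T}
R(L,2\ell,x)=D(L,x)+T_{\sinh^2(\ell/2)}(L,x),\qquad T_v+T_{m^2/v}=L-D,\qquad 0<T_v\leq2vD .
\end{equation}

A two-bordered projective plane with boundary lengths $L,x$ contains exactly two 1-sided geodesics. Their values of $v=\sinh^2\frac\ell2$ have product $m(L,x)^2$ \cite{Nor08}. Using the shorter one as a coordinate,
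\begin{equation}\label{eq:RP2}
\M_{\frac12,2}(L,x)=\{0<v\leq m(L,x)\},\qquad \nuN=dv/v .
\end{equation}

\begin{definition}\label{def:piece}
If $\chi(X)\leq-2$, a \emph{piece} of $X$ is an embedded subsurface $P$ with geodesic boundary, of one of the following three kinds. Each piece has a \emph{gap} $G(P)$ and a \emph{weight} $w(P)$.
\begin{itemize}
\item[(R)] A pair of pants bounded by $\beta_1$, some $\beta_i$ with $i\neq1$, and an interior geodesic of length $x$. Here $G=R(L_1,L_i,x)$ and $w=1$.
\item[(D)] A pair of pants bounded by $\beta_1$ and an ordered pair of interior geodesics of lengths $x,y$. Here $G=\frac12D(L_1,x+y)$. If $X\setminus P$ is disconnected or $X$ is orientable, then $w=1$. Otherwise $w=b$ if $X\setminus P$ is orientable, and $w=\frac{1+b}2$ if it is not.
\item[(N)] A two-bordered projective plane bounded by $\beta_1$ and an interior geodesic of length $x$. Here $G=D(L_1,x)$ and $w=b$.
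\end{itemize}
Each component of the \emph{remainder} $X\setminus P$ is rooted at its first new boundary.

If $\chi(X)=-1$, the pieces are called \emph{final}. They fill $X$ and have empty remainder. A pair of pants or a torus has one piece, with $G=L_1$ and $w=1$. A projective plane has one piece, with $G=L_1$ and $w=b$. A Klein bottle, whose unique interior 2-sided geodesic has length $\ell$, has two formal pieces:
\begin{itemize}
\item[(H)] a twisted handle, with $G=D(L_1,2\ell)$ and $w=b$;
\item[(NN)] a pair of crosscaps, with $G=L_1-D(L_1,2\ell)$ and $w=b^2$.
\end{itemize}
\end{definition}

All gaps are positive. The identities of Mirzakhani \cite{Mir07} and Norbury \cite[Theorem 2]{Nor08} state that
\begin{equation}\label{eq:McShane}
\sum_PG(P)=L_1 .
\end{equation}
In Norbury's formula, a piece (N) whose 1-sided geodesics have lengths $\ell,\ell'$ contributes $R(L_1,2\ell,x)+R(L_1,2\ell',x)-L_1$, which equals $D(L_1,x)$ by \eqref{eq:T}. For $\chi(X)=-1$, equation \eqref{eq:McShane} holds by definition. Geometrically, $G(P)/L_1$ is the probability that the orthogeodesic from a uniform point of $\beta_1$ determines $P$, with a fair coin ordering the two curves in case (D).

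\begin{definition}\label{def:plain}
The \emph{uncorrected weight} is defined recursively by
\[
\rho^\circ_b(X)=\sum_P\frac{G(P)}{L_1}\,w(P)\,\rho^\circ_b(X\setminus P),
\]
where $\rho^\circ_b$ is multiplicative over components and $\rho^\circ_b(\varnothing)=1$.
\end{definition}

This is a geometric recursion in the sense of Andersen, Borot and Orantin \cite{ABO17}. The weights $w$ are modelled on the edge-deletion weights of \cite{LaC09,DFS14,CD22,CGGO26}.

\subsection{An identity compatible with the regularisation}

Fix $\epsilon\leq\epsilon_0$. We call a 1-sided geodesic \emph{short} if its length is less than $\epsilon$. A possibly empty or disconnected surface is \emph{thick} if it has no short 1-sided geodesic.

Define the \emph{signed gap} $G^\epsilon(P)$ to be $G(P)$, except in the following three cases, each of which applies only when $P$ is not thick:
\begin{itemize}
\item for a piece (N), $G^\epsilon(P)=-T_v(L_1,x)$, where $v<u$ is the coordinate \eqref{eq:RP2};
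\item for a final projective plane, $G^\epsilon(P)=0$;
\item for a piece (NN), $G^\epsilon(P)=-D(L_1,2\ell)$.
\end{itemize}

\begin{proposition}\label{prop:identity}
For every surface $X$, we have $\sum_P|G^\epsilon(P)|\leq2L_1$ and
\begin{equation}\label{eq:identity}
L_1\,\one_{X\text{ \rm thick}}=\sum_PG^\epsilon(P)\,\one_{X\setminus P\text{ \rm thick}} .
\end{equation}
\end{proposition}

\begin{proof}
Both claims are immediate if $\chi(X)=-1$, so let $\chi(X)\leq-2$. The bound follows from \eqref{eq:T} and \eqref{eq:McShane}.

Let $S(X)$ be the finite set of short 1-sided geodesics. They are disjoint by Lemma~\ref{lem:collar}. For $A\subset S(X)$, apply \eqref{eq:McShane} to $X\setminus A$. The pieces of $X\setminus A$ fall into two classes.
\begin{itemize}
\item Those containing no new boundary are the pieces $P$ of $X$ with $A\subset S(X\setminus P)$. They have the same gap in both surfaces.
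\item Those containing the boundary created by some $\alpha\in A$ are of kind (R). Regluing $\alpha$ identifies them with the pieces $P\supset\alpha$ of $X$ of kind (N) such that $A\setminus\{\alpha\}\subset S(X\setminus P)$. Their gap is $R(L_1,2\ell_\alpha,x)$.
\end{itemize}
Multiplying by $(-1)^{|A|}$ and summing over $A$, we get
\[
L_1\one_{S(X)=\varnothing}=\sum_P\one_{S(X\setminus P)=\varnothing}\Big(G(P)-\sum_{\alpha\in S(P)}R(L_1,2\ell_\alpha,x)\Big).
\]
The set $S(P)$ is empty unless $P$ is of kind (N). In that case it has at most one element, since $m\geq1\geq u$. By \eqref{eq:T}, the bracket is $G^\epsilon(P)$.
\end{proof}

By \eqref{eq:RP2}, the integral of the signed gap of a piece (N) over $\M_{\frac12,2}(L,x)$ is $K=K^+-K^-$, where
\begin{equation}\label{eq:K}
K^+(L,x)=D(L,x)\log\frac{m(L,x)}u,\qquad K^-(L,x)=\int_0^uT_v(L,x)\frac{dv}v\leq2uD(L,x).
\end{equation}
We take these formulae as the definition of $K$ for every $\epsilon>0$, and write
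\[
(\K\phi)(L)=\int_0^\infty K(L,x)\phi(x)\,dx .
\]

For $\epsilon\leq\epsilon_0$, the signed gaps of the final pieces integrate over their moduli spaces to
\begin{equation}\label{eq:final}
\begin{gathered}
L_1\ \ \text{(pair of pants)},\qquad L_1\log\frac{m(L_1,L_2)}u\ \ \text{(projective plane)},\\
L_1V^+_{1,1}(L_1)\ \ \text{(torus, and also (H))},\qquad L_1W(L_1)\ \ \text{(NN)}.
\end{gathered}
\end{equation}
Indeed, for (H), Lemma~\ref{lem:cut} gives $\frac12\int_0^\infty\ell D(L_1,2\ell)\,d\ell=L_1V^+_{1,1}(L_1)$. The value for (NN) then follows because thick Klein bottles have volume $-\Li_2(-c(L_1)/u)$ \cite[Theorem 1.1]{GGO25}.

\section{Refined volumes from refined topological recursion}\label{sec:RTR}

In this section $\epsilon>0$ is arbitrary. We put $\fb=-b/\sqrt{1+b}$ and $J=\{2,\dots,n\}$.

\subsection{The recursion}

The spectral curve of \cite{GGO25} has $x(z)=z^2/2$ and $y(z)=-\frac1{2\pi}\sin2\pi z$. Dropping the differentials $dz_i$, its unstable correlators are
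\[
\omega_{0,2}(z_1,z_2)=\frac1{(z_1+z_2)^2},\qquad \omega_{\frac12,1}(z)=-\frac\fb2\big(C(z)+E(z)\big),
\]
where $C(z)=2\pi\cot2\pi z$ and
\[
E(z)=-\frac{\sinh2\epsilon z}z+\sum_{k\geq1}\Big(\frac{e^{-(k+2z)\epsilon}}{\frac k2+z}+\frac{e^{-(k-2z)\epsilon}}{\frac k2-z}\Big).
\]
The function $E$ is even, and holomorphic for $|\mathrm{Re}\,z|<\frac12$. It satisfies
\begin{equation}\label{eq:E}
E(0)=-2\log4u,\qquad \partial_\epsilon E=-2\coth\tfrac\epsilon2\,\cosh2\epsilon z .
\end{equation}

\begin{definition}\label{def:RTR}
For $\mathrm{Re}\,z_i>0$, let $\Gamma$ be an upward vertical line on which $0<\mathrm{Re}\,z<\min(\frac12,\mathrm{Re}\,z_1,\dots,\mathrm{Re}\,z_n)$. For $2g-2+n>0$, set
\begin{equation}\label{eq:RTR}
\omega_{g,n}(z_1,z_J)=\frac1{2\pi i}\int_\Gamma\frac{2\pi\,{\rm Rec}_{g,n}(z,z_J)}{(z_1^2-z^2)\sin2\pi z}\,dz,
\end{equation}
where, omitting all terms that contain $\omega_{0,1}$,
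\begin{align*}
{\rm Rec}_{g,n}(z,z_J)={}&\omega_{g-1,n+1}(z,z,z_J)+\sum_{\substack{g_1+g_2=g\\J_1\sqcup J_2=J}}\omega_{g_1,1+|J_1|}(z,z_{J_1})\,\omega_{g_2,1+|J_2|}(z,z_{J_2})\\
&+\sum_{i\in J}\frac{4zz_i}{(z^2-z_i^2)^2}\,\omega_{g,n-1}(z,z_{J\setminus i})+\fb\Big(\partial_z-\frac1z\Big)\omega_{g-\frac12,n}(z,z_J).
\end{align*}
The \emph{refined volumes} are defined by
\begin{equation}\label{eq:Laplace}
(1+b)^g\,\omega_{g,n}(z_{[n]})=\int_{\mathbb{R}_{>0}^n}V^{\epsilon,b}_{g,n}(L_{[n]})\prod_{i=1}^nL_ie^{-z_iL_i}\,dL_i .
\end{equation}
\end{definition}

\begin{remark}
In \cite{GGO25}, the right-hand side of \eqref{eq:RTR} is written as half the sum of the residues to the left of $\Gamma$ minus half the sum of those to the right. The two expressions agree whenever the contour can be closed at infinity. On this curve the residue series diverges already for $\omega_{1,1}$, so a summation rule is needed before the recursion can be iterated. The contour integral, as in the matrix-model loop equations \cite{CE06,Sta23}, provides one. The next proposition shows that it returns the values \eqref{eq:initial}, which are obtained in \cite{GGO25} by a termwise inverse Laplace transform.
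\end{remark}

\subsection{The recursion in length variables}

We set unstable volumes, and those with $g<0$, equal to zero. For $2g-2+n=1$, let $\Phi_{g,n}=L_1V^{\epsilon,b}_{g,n}$. For $2g-2+n\geq2$, let
\begin{align*}
\Phi_{g,n}(L_1,L_J)={}&\sum_{i\in J}\int_0^\infty xR(L_1,L_i,x)\,V^{\epsilon,b}_{g,n-1}(x,L_{J\setminus i})\,dx\\
&+\frac12\iint_{\mathbb{R}_{>0}^2}xy\,D(L_1,x+y)\Big[(1+b)V^{\epsilon,b}_{g-1,n+1}(x,y,L_J)\\
&\hspace{4em}+\sum_{\substack{g_1+g_2=g\\J_1\sqcup J_2=J}}V^{\epsilon,b}_{g_1,1+|J_1|}(x,L_{J_1})V^{\epsilon,b}_{g_2,1+|J_2|}(y,L_{J_2})\Big]dx\,dy .
\end{align*}

\begin{proposition}\label{prop:rec}
The refined volumes exist. They are continuous, polynomially bounded, and symmetric in $L_2,\dots,L_n$. They are given by \eqref{eq:initial} if $2g-2+n=1$, and otherwise by
\begin{equation}\label{eq:rec}
L_1V^{\epsilon,b}_{g,n}(L_1,L_J)=\Phi_{g,n}(L_1,L_J)+b\int_0^\infty xK(L_1,x)\,V^{\epsilon,b}_{g-\frac12,n}(x,L_J)\,dx .
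\end{equation}
\end{proposition}

\begin{proof}
We have $D(L,s)\leq2L\min(1,e^{(L-s)/2})$, and $|K(L,x)|/D(L,x)$ grows at most linearly. So \eqref{eq:initial} and \eqref{eq:rec} define functions with the stated properties. We show by induction that they satisfy \eqref{eq:Laplace}.

Put $L=L_1$, $h(z)=2\pi/(z\sin2\pi z)$ and
\[
\I[F]=\frac1{2\pi i}\int_\Gamma h(z)\sinh(zL)F(z)\,dz,\qquad \J[F]=\frac1{2\pi i}\int_\Gamma h(z)\cosh(zL)F(z)\,dz .
\]
The function $h$ decays exponentially along $\Gamma$, which justifies the exchanges of integrals below. Since $(z_1^2-z^2)^{-1}=\int_0^\infty e^{-z_1L}z^{-1}\sinh(zL)\,dL$, equation \eqref{eq:RTR} says that $\omega_{g,n}$ is the Laplace transform in $L$ of $\I[{\rm Rec}_{g,n}]$.

We use three facts.
\begin{itemize}
\item[(a)] For real $s$, we have $\frac1{2\pi i}\int_\Gamma he^{-zs}dz=2\lambda(s)$, by residues for $s>0$ and then by analyticity. Hence $\I[e^{-zs}]=\frac12D(L,s)$ and $\J[e^{-zs}]=\log4m(L,s)-\frac s2$.
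\item[(b)] Integration by parts gives $\I[(C+\frac1z-\partial_z)F]=L\,\J[F]$.
\item[(c)] If $F$ is even and has no pole in $|\mathrm{Re}\,z|<\frac12$ except at $0$, then $\I[F]=\frac12\Res_{z=0}h\sinh(zL)F$. If $F$ is regular at $0$, this equals $\frac12LF(0)$.
\end{itemize}
Under the transform $\int L_ie^{-z_iL_i}(\,\cdot\,)\,dL_i$, the functions $\omega_{0,2}(z,z_i)$ and $4zz_i/(z^2-z_i^2)^2$ are the images of $e^{-zL_i}$ and $2\sinh zL_i$. We use this to replace each $z_i$, $i\in J$, by $L_i$.

\emph{The case $(0,3)$.} Here ${\rm Rec}_{0,3}$ becomes $2\cosh z(L_2-L_3)$, and (c) gives $L$.

\emph{The case $(\frac12,2)$.} With $x=L_2$, the function $(1+b)^{1/2}{\rm Rec}_{\frac12,2}$ becomes $b$ times
\[
\big(C+\tfrac1z-\partial_z\big)\cosh zx+E\cosh zx-\big(\tfrac1z-\partial_z\big)\sinh zx .
\]
By (a)--(c) and \eqref{eq:E}, the three terms contribute $L\log4m(L,x)$, $-L\log4u$ and $0$, as required.

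\emph{The case $(1,1)$.} We have
\[
(1+b){\rm Rec}_{1,1}=\frac{1+b}{4z^2}+\frac{b^2}2\big(C+\tfrac1z-\partial_z\big)E+b^2\Big[\tfrac14C^2+\tfrac14E^2+\tfrac12\big(\tfrac1z-\partial_z\big)C\Big].
\]
The last bracket is even and equals $\frac5{4z^2}-\frac{2\pi^2}3+\log^24u+O(z^2)$. Also $\I[1/4z^2]=LV^+_{1,1}$ by (c). So we must show that
\[
W=5V^+_{1,1}-\tfrac{\pi^2}3+\tfrac12\log^24u+\tfrac12\J[E].
\]
By \eqref{eq:E} and (a), both sides have $\epsilon$-derivative $-\coth\frac\epsilon2\,\log(1+c(L)/u)$, because $m(L,2\epsilon)=c(L)+u$. As $\epsilon\to\infty$, we have $\log 4u=\epsilon+O(e^{-\epsilon})$, and $E+e^{2\epsilon z}/2z\to0$ uniformly on $\Gamma$. Moving the contour across $0$ gives $\J[E]=-\epsilon^2-\frac{L^2}4-\frac{\pi^2}3+o(1)$. Thus both sides tend to $-V^+_{1,1}$, and they are equal.

\emph{The case $2g-2+n\geq2$.} Insert \eqref{eq:Laplace} for the stable correlators in ${\rm Rec}_{g,n}$. By (a), $\I[e^{-z(x+y)}]=\frac12D(L,x+y)$ and $\I[2\cosh(zL_i)e^{-zx}]=R(L,L_i,x)$, and these terms produce $\Phi_{g,n}$. The terms involving $\omega_{\frac12,1}$ and $\fb$ produce the last term of \eqref{eq:rec}, with $K$ replaced by
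\[
\widetilde K=\I\big[(C+E+\tfrac1z-\partial_z)e^{-zx}\big]=L\big(\log4m-\tfrac x2\big)+\I[Ee^{-zx}].
\]
By \eqref{eq:T}, \eqref{eq:K} and \eqref{eq:E},
\begin{equation}\label{eq:dK}
\partial_\epsilon K=-\coth\tfrac\epsilon2\,R(L,2\epsilon,x)=\partial_\epsilon\widetilde K .
\end{equation}
As $\epsilon\to\infty$, moving the contour gives $\I[Ee^{-zx}]=-L(\epsilon-\frac x2)+o(1)$, so $\widetilde K=L\log(m/u)+o(1)$. On the other hand,
\[
K^-=\int_{u/c(x+L)}^{u/c(x-L)}\log(1+v)\frac{dv}v=(L-D)\log\frac um+o(1),
\]
so $K=L\log(m/u)+o(1)$ as well. Hence $\widetilde K=K$.
\end{proof}

Iterating the last term of \eqref{eq:rec}, with $\K$ acting on the first variable, gives
\begin{equation}\label{eq:iterated}
L_1V^{\epsilon,b}_{g,n}=\sum_{j}b^j\,\K^j\Phi_{g-\frac j2,n},
\end{equation}
where $0\leq j\leq 2g$ and $(g-\frac j2,n)$ is stable.

\subsection{Dependence on the regularisation}

\begin{lemma}\label{lem:flow}
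We have $\partial_\epsilon V^{\epsilon,b}_{g,n}(L_{[n]})=-b\coth\frac\epsilon2\;V^{\epsilon,b}_{g-\frac12,n+1}(L_{[n]},2\epsilon)$. Consequently, for $\epsilon\leq\delta$,
\begin{equation}\label{eq:flow}
V^{\epsilon,b}_{g,n}(L_{[n]})=\sum_{k=0}^{2g}\frac{b^k}{k!}\int_{[\epsilon,\delta]^k}V^{\delta,b}_{g-\frac k2,n+k}(L_{[n]},2\ell_1,\dots,2\ell_k)\prod_{j=1}^k\coth\tfrac{\ell_j}2\,d\ell_j .
\end{equation}
\end{lemma}

\begin{proof}
The first formula holds for \eqref{eq:initial} by inspection. Now differentiate \eqref{eq:rec}. By \eqref{eq:dK}, the derivative of $K$ gives, up to the factor $-b\coth\frac\epsilon2$, the $R$-term of the recursion for $V^{\epsilon,b}_{g-\frac12,n+1}(L_{[n]},2\epsilon)$ that involves the last boundary. By induction, the derivatives of the lower volumes give all the other terms of that recursion. To obtain \eqref{eq:flow}, integrate the first formula repeatedly and use the symmetry in the added variables.
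\end{proof}

\section{Positivity of the crosscap operator}\label{sec:positivity}

The kernel $K$ can be negative when $\epsilon\leq\epsilon_0$. We show that $\K$ nevertheless preserves a cone of non-negative functions which contains all the functions we need.

Let $\mathcal C$ be the convex cone of $C^1$ functions $\phi$ on $[0,\infty)$, with polynomially bounded derivative, such that
\[
\phi(0)=0,\qquad 0\leq\phi'(x)\leq2\phi'(y)\quad\text{whenever }x\leq y .
\]

\begin{proposition}\label{prop:cone}
Let $\epsilon\leq\epsilon_0$. As functions of $L_1$, the cone $\mathcal C$ contains $D(L_1,s)$ for every real $s$, every $R(L_1,a,x)$, and the functions \eqref{eq:final}. Moreover, $\K\,\mathcal C\subset\mathcal C$.
\end{proposition}

\begin{proof}
The derivative
\[
\partial_LD(L,s)=1-\frac{\sinh\frac s2}{\cosh\frac s2+\cosh\frac L2}
\]
is positive and non-decreasing in $L$ if $s\geq0$. It takes values in $[1,2]$ if $s\leq0$. This settles $D$, and hence $R$.

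Each function in \eqref{eq:final} is $L_1$ times an even, convex, non-negative function of $L_1$, so it lies in $\mathcal C$. Only $W$ needs checking. Since $u\leq1$, we have $W(0)=-\Li_2(-1/u)-\frac{\pi^2}{12}\geq0$ and
\[
W''=\frac1{8c}\log\Big(1+\frac cu\Big)+\frac{t^2}4\,\frac c{u+c}-\frac1{24}\geq\frac{(1-t^2)\log2+t^2}8-\frac1{24}>0 .
\]

To study $\K$, we rewrite $K$. Since $\log m=\frac x2-\log4+\lambda(x-L)+\lambda(x+L)$ and $f=-2\lambda'$,
\[
K^+=\int_{x-L}^{x+L}f(s)\Big(\frac x2-\log4u+2\lambda(s)\Big)ds,\qquad
K^-=\frac12\int_{x-L}^{x+L}t(s)\log\Big(1+\frac u{c(s)}\Big)ds .
\]
Therefore
\begin{equation}\label{eq:k}
K(L,x)=\frac12\int_{-L}^L\big[k(x+r)-rf(x+r)\big]dr,\qquad k=\log\frac cu-t\log\Big(1+\frac cu\Big).
\end{equation}
The functions $k$, $f$ and their derivatives decay exponentially at $+\infty$, so we may differentiate $\K\phi$ under the integral sign.

Let $\phi\in\mathcal C$. Then $\K\phi(0)=0$, and $(\K\phi)'(0)=\int_0^\infty k\phi\geq0$ by Lemma~\ref{lem:numerical}. It remains to prove that $\K\phi$ is convex. Both $D$ and $K-\frac x2D$ have the form $F(x+L)-F(x-L)$, so $\partial_L^2K=\partial_x^2K-\partial_xD$. Integrating by parts,
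\[
(\K\phi)''(L)=\int_0^\infty(D-\partial_xK)(L,x)\,\phi'(x)\,dx .
\]
By \eqref{eq:k},
\[
2(D-\partial_xK)=\int_{-L}^L(2f-k')(x+r)\,dr+\int_0^Lr\big[f'(x+r)-f'(x-r)\big]dr .
\]
The second integral is non-negative, because $f'=-1/(8c)$ and $x\geq0$. For the first, we compute
\[
k'=\frac{t(1-t)}2+\frac{t^2}2\,\frac u{u+c}-\frac1{4c}\log\Big(1+\frac cu\Big).
\]
As $u\leq1\leq c$, the middle term is at most $\frac1{2c}\frac{c-1}{c+1}\leq\frac{\log c}{4c}$. Hence $k'\leq\frac12t(1-t)\leq2f$ on all of $\mathbb{R}$, and $(\K\phi)''\geq0$.
\end{proof}

\section{Refined volumes from hyperbolic geometry}\label{sec:MON}

\subsection{Blocks}

Fix $\epsilon\leq\epsilon_0$. A \emph{block} of $X$ is a sequence $\bP=(P_0,\dots,P_j)$, $j\geq0$, in which each $P_i$ is a piece of the remainder left by its predecessors. We require $P_0,\dots,P_{j-1}$ to be of kind (N), and $P_j$ to be of any other kind, possibly final. With $x_i$ the length of the root of $P_i$, so that $x_0=L_1$, we set
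\[
G^\epsilon(\bP)=\prod_{i=0}^j\frac{G^\epsilon(P_i)}{x_i},\qquad w(\bP)=\prod_{i=0}^jw(P_i)=b^jw(P_j).
\]
Iterating Proposition~\ref{prop:identity} gives the absolutely convergent identity
\begin{equation}\label{eq:blocks}
\one_{X\text{ thick}}=\sum_\bP G^\epsilon(\bP)\,\one_{X\setminus\bP\text{ thick}} .
\end{equation}

The \emph{type} $\tau$ of a block consists of $j$, the kind of $P_j$, and the labels and lengths of the boundaries of $P_0\cup\dots\cup P_j$. For final pieces, we distinguish five kinds, as in \eqref{eq:final}. A block of type $\tau$, considered apart from $X$, is specified by the lengths $x_1,\dots,x_j$, the moduli of the pieces, and the gluing isometries between consecutive pieces. On these data we put the signed measure
\[
\kappa_\tau=\frac1{L_1}\prod_{i=0}^jG^\epsilon(P_i)\,\nuN(dP_i)\prod_{i=1}^jdx_i,
\]
with uniformly distributed gluings. Write $\kappa^\pm_\tau$ for its positive and negative parts, and $|\cdot|$ for the total mass of a positive measure.

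Let $\phi_\tau$ be the signed gap of the last piece, integrated over its moduli and regarded as a function of the length of its root. It is $R$, $\frac12D$, or one of the functions \eqref{eq:final}. By \eqref{eq:K} and Proposition~\ref{prop:cone},
\begin{equation}\label{eq:mass}
|\kappa^+_\tau|-|\kappa^-_\tau|=\frac{(\K^j\phi_\tau)(L_1)}{L_1}\geq0 .
\end{equation}
Hence $q_\tau=|\kappa^-_\tau|/|\kappa^+_\tau|$ lies in $[0,1]$. We set $q_\tau=0$ if both masses vanish.

\subsection{The measure of non-orientability}

\begin{definition}\label{def:rho}
The \emph{exploration with threshold $\epsilon$} of a thick surface $X$ is the following random process.
\begin{description}
\item[{\rm Step 1}] Among the blocks of the current surface with thick remainder and $G^\epsilon(\bP)>0$, choose one with probability proportional to $G^\epsilon(\bP)$. Let $\tau$ be its type.
\item[{\rm Step 2}] With probability $q_\tau$, perform a \emph{surgery}. That is, replace the block by one drawn from $\kappa_\tau^-/|\kappa^-_\tau|$, glue it to the remainder by uniformly random isometries, and return to Step 1 with the new surface.
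\item[{\rm Step 3}] Otherwise, record $w(\bP)$, remove the block, and explore each component of the remainder independently.
\end{description}
If Step 3 is never reached, record $b$ and stop. Let $\rho_b^{(\epsilon)}(X)$ be the expected product of the recorded weights.

For an arbitrary surface $X$, with set $S$ of short 1-sided geodesics, put $\rho^{(\epsilon)}_b(X)=b^{|S|}\rho_b^{(\epsilon)}(X\setminus S)$. Finally, set $\rho_b=\rho_b^{(\epsilon_0)}$.
\end{definition}

Step 1 is always possible by \eqref{eq:blocks}. Indeed, either the current surface is thick, or it has just received a block with negative signed gap and thick remainder, and in both cases the positive terms have a finite, non-zero sum. On a thick surface, Step 1 simply removes pieces according to the probabilities \eqref{eq:McShane} until a piece not of kind (N) appears.

Let us check the properties in Theorem~\ref{thm:main}. Every weight has non-negative coefficients and equals $1$ at $b=1$. Its degree is at most twice the genus removed. This gives (M1).

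An orientable surface undergoes no surgery and records only the weight $1$. A surgery exchanges two non-orientable blocks, so it preserves $g$, $n$, $L_{[n]}$ and non-orientability. A block removed from a non-orientable surface either has weight divisible by $b$ or leaves a non-orientable component. This gives (M2) by induction. Property (M3) follows from Lemma~\ref{lem:collar}.

\subsection{Integration over the moduli space}

Theorem~\ref{thm:main} is the case $\delta=\epsilon_0$ of the following statement. The first part of the proof is a measure-theoretic version of the involution principle of Garsia--Milne and Gordon \cite{GM81,Gor83}.

\begin{theorem}\label{thm:delta}
For $0<\epsilon\leq\delta\leq\epsilon_0$, we have
\[
\int_{\M^\epsilon_{g,n}(L_{[n]})}\rho^{(\delta)}_b\,\nuN=V^{\epsilon,b}_{g,n}(L_{[n]}).
\]
\end{theorem}

\begin{proof}
We first treat $\delta=\epsilon$, by induction on $2g-2+n$. On pairs $(X,\bP)$ with $X\in\M_{g,n}(L_{[n]})$ and thick remainder, let $\mu^\pm$ be the positive and negative parts of $G^\epsilon(\bP)\,\nuN$, with counting measure on the blocks. By Lemma~\ref{lem:cut},
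\begin{equation}\label{eq:product}
\mu^\pm=\pi\otimes\kappa^\pm_\tau\otimes(\text{uniform gluings to the remainder}).
\end{equation}
Here $\pi$ is the following positive measure on pairs consisting of a type and a thick remainder, according to the kind of the last piece:
\[
\begin{array}{ll}
x\,dx\otimes\nuN&\text{for (R)},\\
2xy\,dx\,dy\otimes\nuN&\text{for (D) with connected remainder},\\
xy\,dx\,dy\otimes\nuN\otimes\nuN&\text{for (D) with disconnected remainder},\\
\text{a unit mass}&\text{for a final piece}.
\end{array}
\]
By the induction hypothesis at $b=1$, the spaces of thick remainders have polynomially bounded volumes. The decay of $D$ then shows that $\mu^\pm$ are finite.

Let $\sigma^\pm$ be the projections of $\mu^\pm$ to $\M_{g,n}(L_{[n]})$, and let $\nu_0$ be the restriction of $\nuN$ to thick surfaces. Equation \eqref{eq:blocks} says that
\[
\sigma^+=\nu_0+\sigma^- .
\]
Let $A$ be the Markov kernel of Step 1, so that $\sigma^+A=\mu^+$. Let $Q$ be the sub-Markov kernel consisting of Step 1 followed by a surgery. By \eqref{eq:product} and the definition of $q_\tau$, surgery carries $q_\tau\mu^+$ to $\mu^-$. Hence $\sigma^+Q=\sigma^-$, and
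\[
\sum_{i<r}\nu_0Q^i=\sigma^+-\sigma^+Q^r\leq\sigma^+\qquad\text{for all }r .
\]
In particular $|\nu_0Q^r|\to0$, so Step 3 is reached almost surely when the initial surface is distributed according to $\nu_0$. The pair $(X,\bP)$ at that moment is distributed according to
\[
(1-q_\tau)\Big(\sum_{i\geq0}\nu_0Q^i\Big)A\;\leq\;(1-q_\tau)\,\mu^+ .
\]
The left-hand side has mass $|\nu_0|$, and the right-hand side has mass $|\mu^+|-|\mu^-|=|\nu_0|$. The two measures are therefore equal, and
\begin{equation}\label{eq:stationary}
\int\rho_b^{(\epsilon)}\,d\nu_0=\int w(\bP)\,\rho_b^{(\epsilon)}(X\setminus\bP)\,(1-q_\tau)\,d\mu^+ .
\end{equation}

We evaluate the right-hand side with \eqref{eq:product}. The weight $w(P_j)$ depends on the gluings only for a piece (D) with connected remainder, and then its mean is $\frac{1+b}2$. This is clear if the remainder is non-orientable. If it is orientable, exactly half of the gluings of $P_j$ give an orientable surface. By \eqref{eq:mass}, integration over the block gives the factor
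\[
(1-q_\tau)|\kappa_\tau^+|=(\K^j\phi_\tau)(L_1)/L_1 .
\]
By induction, integration over the remainder gives its refined volume. Summing over the kinds of $P_j$ with the measure $\pi$, and comparing \eqref{eq:final} with \eqref{eq:initial} for the final pieces, we find that \eqref{eq:stationary} equals
\[
\frac1{L_1}\sum_jb^j\,\K^j\Phi_{g-\frac j2,n}.
\]
By \eqref{eq:iterated}, this is $V^{\epsilon,b}_{g,n}$. When $2g-2+n=1$, all remainders are empty and no induction hypothesis is needed.

Now let $\epsilon<\delta$. Partition $\M^\epsilon_{g,n}$ according to the number $k$ of 1-sided geodesics with length in $[\epsilon,\delta)$, and cut along them. The result lies in $\M^\delta_{g-\frac k2,n+k}$. Conversely, close $k$ boundaries of a surface in this space, of lengths in $[2\epsilon,2\delta)$, by crosscaps. By Lemma~\ref{lem:collar}, this creates no further 1-sided geodesic shorter than $\delta$. Lemma~\ref{lem:cut} and the case already proved therefore identify the integral of $\rho^{(\delta)}_b$ with the right-hand side of \eqref{eq:flow}.
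\end{proof}

\begin{remark}\label{rem:KB}
On a thick Klein bottle, put $d=D(L_1,2\ell)/L_1$, and let $q$ be the surgery probability for the piece (NN). After a surgery, only (H) has positive signed gap. Hence
\[
\rho_b=\big(d+(1-d)q\big)\,b+(1-d)(1-q)\,b^2 .
\]
The coefficients of $b$ and $b^2$ in $V^{\epsilon,b}_{1,1}$ are thus the volume of the Klein bottles weighted by the probability of finding, respectively, a twisted handle or two crosscaps.

The coefficient of $b$ in $V^{\epsilon,b}_{1,1}$ does not depend on $\epsilon$. So for any weight that satisfies (M1), and \eqref{eq:main} for all small $\epsilon$, the coefficient of $b$ vanishes almost everywhere on the Klein bottles with a sufficiently short 1-sided geodesic. If it also satisfies (M2), this coefficient does not vanish on all Klein bottles. Such a weight cannot be real-analytic. For $\rho^\circ_b$ the coefficient is $d>0$, so some correction is necessary.
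\end{remark}

\subsection{The range of the regularisation parameter}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $\epsilon\leq\epsilon_0$. In \eqref{eq:iterated}, apply $\K^j$ to the kernels $R$ and $D$ inside $\Phi$, or to the functions \eqref{eq:final} when $\Phi$ is an initial value. By Proposition~\ref{prop:cone}, the results are non-negative. In this expression, every factor $b$ lowers the genus by $\frac12$, and every factor $1+b$ lowers it by $1$. The first claim follows by induction.

Let $\epsilon>\epsilon_0$. Then $u>1$, so the coefficient $\log(m/u)$ in \eqref{eq:initial} is negative for small $L_1,L_2$. For $X\in\M_{\frac12,n}(L_{[n]})$, let $N(X)$ count the 1-sided geodesics with length in $[\epsilon_0,\epsilon)$. Theorem~\ref{thm:main} and Lemmas~\ref{lem:flow} and~\ref{lem:cut} give
\[
V^{\epsilon_0}_{\frac12,n}-V^{\epsilon,1}_{\frac12,n}=\int_{\epsilon_0}^\epsilon V^+_{0,n+1}(L_{[n]},2\ell)\coth\tfrac\ell2\,d\ell=\int N\,\nuN .
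\]
On the other hand, $V^{\epsilon_0}_{\frac12,n}-V^{\epsilon}_{\frac12,n}\leq\nuN\{N\geq1\}$. Hence
\[
V^{\epsilon}_{\frac12,n}-V^{\epsilon,1}_{\frac12,n}\geq\nuN\{N\geq2\}.
\]
If $n\geq4$, we can build $X$ by gluing planar surfaces to both boundaries of a two-bordered projective plane, and the lengths $x,y$ of these boundaries are arbitrary. Choose them so small that $m(x,y)<u$. By \eqref{eq:RP2}, the two 1-sided geodesics of the projective plane can then both have length in $(\epsilon_0,\epsilon)$. This is an open condition, so $\nuN\{N\geq2\}>0$.
\end{proof}

\subsection{The uncorrected weight}

\begin{proof}[Proof of Theorem~\ref{thm:plain}]
Put $\vartheta=2u/\log(1/u)$. Since $m\geq1$, equation \eqref{eq:K} gives $K^-\leq\vartheta K^+$.

We need the same bound for the integrals $\phi^\pm$ of the positive and negative parts of the signed gap of (NN). By \cite[Section 3.2]{GGO25}, the moduli space of Klein bottles is the domain $0\leq\theta\leq\ell/2$ with measure $d\ell\,d\theta$. The shortest 1-sided geodesic has length $\ell_0$, where
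\[
\sinh\tfrac{\ell_0}2=\cosh\tfrac L4\cosh\tfrac\theta2\big/\sinh\tfrac\ell2 .
\]
If it is short, then $e^{-\ell}<u/(4c(L)\cosh^2\frac\theta2)$. Since $D(L,2\ell)\leq4e^{-\ell}\sinh\frac L2$, integrating first in $\ell$ gives $\phi^-\leq4u\tanh\frac L4\leq uL$. Also
\[
\phi^+\geq LW(L)\geq LW(0)=L\int_1^{1/u}\log(1+v)\frac{dv}v\geq L\log2\,\log(1/u).
\]
Hence $\phi^-\leq\vartheta\phi^+$.

Suppose that a block of type $\tau$ has $r$ pieces of kinds (N) or (NN). Expand $|\kappa^\pm_\tau|$ according to the signs of the gaps of these pieces. Changing the first minus sign into a plus sign sends each term of $|\kappa^-_\tau|$ to a term of $|\kappa^+_\tau|$ that is at least $1/\vartheta$ times as large. This map is at most $r$-to-one, so $q_\tau\leq r\vartheta$.

On a thick surface, the exploration with threshold $\epsilon$ agrees with the process defining $\rho^\circ_b$ until the first surgery. That process removes at most $2g$ pieces of kinds (N) or (NN), so a surgery occurs with probability at most $2g\vartheta$. Every product of weights has norm $1$. Therefore $\|\rho^{(\epsilon)}_b-\rho^\circ_b\|\leq4g\vartheta$ on $\M^\epsilon_{g,n}$, and the inequality follows from Theorem~\ref{thm:delta}. Finally, \eqref{eq:flow} with $\delta=\epsilon_0$ and $b=1$ gives $V^\epsilon_{g,n}=O(|\log\epsilon|^{2g})$.
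\end{proof}

\appendix

\section{An inequality in one variable}\label{sec:appendix}

\begin{lemma}\label{lem:numerical}
Let $u\leq1$, and let $k$ be as in \eqref{eq:k}. Then $\int_0^\infty k\phi\geq0$ for every $\phi\in\mathcal C$.
\end{lemma}

\begin{proof}
The function $k$ decreases as $u$ increases, and $\phi\geq0$, so we may assume $u=1$. As a function of $t\in[0,1]$, we then have
\[
k=-(1-t)\log(1-t^2)-t\log(2-t^2).
\]
It vanishes at both endpoints, with slope $-\log2$ at $t=0$ and slope $-\infty$ at $t=1$. With $p=1-t^2$,
\[
\frac p{2t}\,\frac{d^2k}{dt^2}=\frac{1-t}{t(1+t)}-1+\frac p{1+p}+\frac{4p}{(1+p)^2},
\]
and this is strictly decreasing in $t$. By Rolle's theorem, $k$ has exactly one zero in $(0,1)$, where it changes from negative to positive.

Put $\bar k(s)=\int_s^\infty k$. It first increases and then decreases to $0$. Explicitly,
\[
\bar k(s)=4\lambda(s)\big(\lambda(s)+\tfrac s2-\log4\big)-4\Li_2(-e^{-s/2})+2\Li_2\big(-1/c(s)\big).
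\]
To three decimal places,
\[
\bar k(0)=-0.277,\qquad \bar k(1)=-0.210,\qquad \bar k(2)=-0.077,\qquad \bar k(3)=0.050 .
\]
So there is $s_0\in(2,3)$ such that $\bar k$ is negative and increasing on $[0,s_0)$, and positive on $(s_0,\infty)$. It follows that
\[
A:=-\int_0^{s_0}\bar k\;\leq\;|\bar k(0)|+|\bar k(1)|+|\bar k(2)|<0.58 .
\]

Next we bound $B:=\int_0^\infty\bar k=\int_0^\infty s\,k(s)\,ds$ from below, using $k=(1-t)\log c-t\log(1+1/c)$. For the first term,
\[
\int_0^\infty s(1-t)\log c\,ds=8\int_0^1\frac{\log^2(1-t)-\log^2(1+t)}{1+t}\,dt=16\Li_3(\tfrac12)-\tfrac83\log^32>7.707 .
\]
For the second, integration by parts gives an alternating series with decreasing terms:
\begin{align*}
\int_0^\infty s\,t\log\Big(1+\frac1c\Big)ds&=8\sum_{j\geq1}\frac{(-1)^{j-1}}{j^2}\int_0^1(1-t^2)^{j-1}dt\\
&\leq8\Big(1-\frac16+\frac8{135}-\frac1{35}+\frac{128}{7875}\Big)<7.043 .
\end{align*}
Thus $B>0.66>A$.

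Finally, let $a=\inf_{s\geq s_0}\phi'(s)\geq0$. By the definition of $\mathcal C$, we have $\phi'\leq2a$ on $[0,s_0]$. Since $\int_{s_0}^\infty\bar k=A+B$,
\[
\int_0^\infty k\phi=\int_0^\infty\bar k\,\phi'\geq a(A+B)-2aA=a(B-A)\geq0 .\qedhere
\]
\end{proof}

\begin{thebibliography}{CGGO26}

\bibitem[ABO17]{ABO17} J.~E.~Andersen, G.~Borot and N.~Orantin, \emph{Geometric recursion}, arXiv:1711.04729.

\bibitem[CD22]{CD22} G.~Chapuy and M.~Do\l\k{e}ga, \emph{Non-orientable branched coverings, $b$-Hurwitz numbers, and positivity for multiparametric Jack expansions}, Adv. Math. \textbf{409} (2022).

\bibitem[CE06]{CE06} L.~Chekhov and B.~Eynard, \emph{Matrix eigenvalue model: Feynman graph technique for all genera}, J. High Energy Phys. \textbf{12} (2006), 026.

\bibitem[CGGO26]{CGGO26} N.~K.~Chidambaram, E.~Garcia-Failde, A.~Giacchetto and K.~Osuga, \emph{Refined lattice point counting on the moduli space of Klein surfaces}, arXiv:2605.09526.

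\bibitem[DFS14]{DFS14} M.~Do\l\k{e}ga, V.~F\'eray and P.~\'Sniady, \emph{Jack polynomials and orientability generating series of maps}, S\'em. Lothar. Combin. \textbf{70} (2014), B70j.

\bibitem[EO07]{EO07} B.~Eynard and N.~Orantin, \emph{Weil--Petersson volume of moduli spaces, Mirzakhani's recursion and matrix models}, arXiv:0705.3600.

\bibitem[GGO25]{GGO25} E.~Garcia-Failde, P.~Gregori and K.~Osuga, \emph{Volumes of moduli spaces of bordered Klein surfaces}, arXiv:2511.21986.

\bibitem[GM81]{GM81} A.~M.~Garsia and S.~C.~Milne, \emph{Method for constructing bijections for classical partition identities}, Proc. Natl. Acad. Sci. USA \textbf{78} (1981), 2026--2028.

\bibitem[Gen17]{Gen17} M.~Gendulphe, \emph{What's wrong with the growth of simple closed geodesics on nonorientable hyperbolic surfaces}, arXiv:1706.08798.

\bibitem[Gor83]{Gor83} B.~Gordon, \emph{Sieve-equivalence and explicit bijections}, J. Combin. Theory Ser. A \textbf{34} (1983), 90--93.

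\bibitem[KO23]{KO23} O.~Kidwai and K.~Osuga, \emph{Quantum curves from refined topological recursion: the genus 0 case}, Adv. Math. \textbf{432} (2023).

\bibitem[LaC09]{LaC09} M.~A.~La Croix, \emph{The combinatorics of the Jack parameter and the genus series for topological maps}, PhD thesis, University of Waterloo, 2009.

\bibitem[Mir07]{Mir07} M.~Mirzakhani, \emph{Simple geodesics and Weil--Petersson volumes of moduli spaces of bordered Riemann surfaces}, Invent. Math. \textbf{167} (2007), 179--222.

\bibitem[Nor08]{Nor08} P.~Norbury, \emph{Lengths of geodesics on non-orientable hyperbolic surfaces}, Geom. Dedicata \textbf{134} (2008), 153--176.

\bibitem[Osu24]{Osu24} K.~Osuga, \emph{Refined topological recursion revisited: properties and conjectures}, Comm. Math. Phys. \textbf{405} (2024).

\bibitem[Sta23]{Sta23} D.~Stanford, \emph{A Mirzakhani recursion for non-orientable surfaces}, arXiv:2303.04049.

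\bibitem[Web25]{Web25} T.~Weber et al., \emph{Topological gravity for arbitrary Dyson index}, arXiv:2507.03172.

\end{thebibliography}

\end{document}
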